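\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hatc}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the quasitripod theorem]{A short proof of the quasitripod uniformization theorem}
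\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Esmayli and Rajala: a domain whose non-point complementary components contain large uniform \emph{quasitripods} and obey a \emph{packing condition} can be mapped conformally onto a circle domain, with the type of each component preserved. We reduce the main transboundary modulus estimate to one inequality for finite chains of sets, and prove it by induction on the number of links. The argument also gives the extension by Li and Rajala to \emph{uniformly non-collinear} domains.
\end{abstract}

\maketitle

\section{Introduction}

A domain in the Riemann sphere $\hatc$ is a \emph{circle domain} if each of its complementary components is a closed disk or a point. Koebe \cite{Koe08} asked whether every domain has a conformal image of this kind. He settled the finitely connected case \cite{Koe20}, and He and Schramm \cite{HS93} the countably connected case. A solution in full generality has been announced in \cite{Ope26}.

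Such a conformal map may turn a point-component into a disk, or the other way around. Schramm \cite{Sch95} constructed maps for which this does not happen when the components are uniformly \emph{fat}. Esmayli and Rajala \cite{ER26} did so under conditions that allow all components to have area zero. Their theorem is the subject of this note.

For a domain $G\subset\hatc$ containing $\infty$, let $\cC(G)$ be the set of components of $\hatc\setminus G$, and write $d_p=\diam(p)$ for $p\in\cC(G)$. The components with $d_p>0$ form $\cC_N(G)$, and the others form $\cC_P(G)$. Collapsing each component to a point gives a compact Hausdorff space $\hat G$, with quotient map $\pi_G\colon\hatc\to\hat G$. A conformal map $f\colon G\to G'$ extends to a homeomorphism $\hat f\colon\hat G\to\hat G'$, and so induces a bijection $\cC(G)\to\cC(G')$. The open disk and the circle with center $a$ and radius $r$ are $\D(a,r)$ and $\bS(a,r)$.

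\begin{definition}
Let $T_0$ be the union of the three \emph{legs} $[0,e_j]$, where $e_j=e^{2\pi ij/3}$. An \emph{$H$-quasitripod} is the image of an embedding $\phi\colon T_0\to\C$ such that
\begin{equation}\label{eq:wqs}
|z_2-z_1|\le|z_3-z_1|\quad\Longrightarrow\quad|\phi(z_2)-\phi(z_1)|\le H|\phi(z_3)-\phi(z_1)|.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{ER26}}]\label{thm:main}
Let $\Omega\subset\hatc$ be a domain with $\infty\in\Omega$, and let $H,N\ge1$. Assume that
\begin{itemize}
\item[(i)] each $p\in\cC_N(\Omega)$ contains an $H$-quasitripod of diameter at least $d_p/H$;
\item[(ii)] each disk $\D(z_0,r)$ meets at most $N$ components $p\in\cC_N(\Omega)$ with $d_p\ge r$.
\end{itemize}
Then some conformal map $f$ takes $\Omega$ onto a circle domain $D$ and satisfies
\begin{equation}\label{eq:types}
\hat f(\cC_N(\Omega))=\cC_N(D),\qquad\hat f(\cC_P(\Omega))=\cC_P(D).
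\end{equation}
\end{theorem}

Li and Rajala \cite{LR26} showed that Condition (i) can be weakened to \emph{uniform non-collinearity}: for some $\varepsilon>0$,
\begin{itemize}
\item[(i$'$)] each $p\in\cC_N(\Omega)$ contains the vertices of a triangle of area at least $\varepsilon d_p^2$.
\end{itemize}
We prove the theorem in this stronger form.

\begin{theorem}[\cite{LR26}]\label{thm:unc}
Theorem \ref{thm:main} remains true with \textup{(i$'$)} in place of \textup{(i)}.
\end{theorem}

Both earlier proofs rest on an upper bound for the transboundary modulus of an annulus. The natural test function gives weight $d_p$ to $p$, but $\sum d_p^2$ may diverge. The remedy found in \cite{ER26} is to give weight zero to components that are sheltered by much larger ones, since a path that visits them must make a detour. The hard part is to show that the detours pay for the missing weight at all scales at once. In \cite[Sections 4.4--4.7]{ER26} this is done by subdividing the path with a six-case algorithm, and then following sequences of descendant intervals in order to charge each loss to an earlier generation. The proof in \cite{LR26} also gives weight zero to ``buried'' components. Its authors describe the estimate as intricate, and they refer to \cite{ER26} for the details of the passage to the limit. (Our comparison with \cite{LR26} is based on the account in its Sections 1--3.)

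The new step here is Proposition \ref{prop:chain}. We strengthen the required length inequality by adding an error term at each endpoint. The stronger inequality follows by a direct induction, in which a single cutting step is checked in three short cases. Nothing has to be tracked from one generation to the next. We also test the modulus only on preimages of round circles. These are finite chains of sets, so general paths in $\hat G$ never enter, and one length--area estimate covers the whole passage to the limit.

The other ideas have earlier sources. Transboundary modulus and the approximation scheme are Schramm's \cite{Sch95}; see also \cite{KN26}, where a general convergence criterion is proved. The zero weights, the detours, the greedy grouping in Section \ref{sec:group} and the outline of Section \ref{sec:main} are adapted from \cite{ER26}. Condition (i$'$), and the fact that it follows from (i), are from \cite{LR26}. Paying for non-flatness with the excess in the triangle inequality is familiar from the traveling salesman theorem \cite{Jon90,Oki92}. We quote no result from these papers. The proof uses only Koebe's theorem for finitely connected domains, classical facts on univalent functions, and elementary plane topology.

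Section \ref{sec:modulus} introduces weights and chains. In Section \ref{sec:main} we deduce both theorems from three statements, which are then proved in Sections \ref{sec:estimate}, \ref{sec:circle} and \ref{sec:tripod}.

\section{Transboundary modulus and chains}\label{sec:modulus}

Let $G\ni\infty$ be a finitely connected domain. A \emph{weight} $\rho$ on $G$ consists of a Borel function $\rho\ge0$ on $G\cap\C$ and a number $\rho(p)\ge0$ for each $p\in\cC(G)$. Its \emph{energy}, and the \emph{$\rho$-length} of a Borel set $X\subset\C$, are
\[
E(\rho)=\int_{G\cap\C}\rho^2\,dA+\sum_{p\in\cC(G)}\rho(p)^2,\qquad
L_\rho(X)=\int_{X\cap G}\rho\,ds+\sum_{p\cap X\ne\emptyset}\rho(p),
\]
where $ds$ is length measure. Schramm's transboundary modulus of a family is the infimum of $E(\rho)$ over the weights that give each member length at least $1$. We will work with the weights themselves. The \emph{restriction} of $\rho$ to a set $A$ agrees with $\rho$ on $G\cap A$ and on the components that meet $A$, and is zero elsewhere. If it equals $\rho$, then $\rho$ is \emph{carried by} $A$.

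Let $f\colon G\to G'$ be conformal with $f(\infty)=\infty$. For $X\subset\hatc$ put
\[
f[X]=\pi_{G'}^{-1}\bigl(\hat f(\pi_G(X))\bigr)=f(X\cap G)\cup\bigcup_{p\cap X\ne\emptyset}\hat f(p).
\]
Since $\pi_{G'}$ is a closed map with connected fibers, \emph{$f[X]$ is connected whenever $X$ is}. A set $Y$ meets $f[X]$ if and only if $f^{-1}[Y]$ meets $X$. The formulas $\rho'(f(z))|f'(z)|=\rho(z)$ and $\rho'(\hat f(p))=\rho(p)$ transfer a weight $\rho$ to a weight $\rho'$ on $G'$, and a change of variables gives
\begin{equation}\label{eq:invariance}
E(\rho')=E(\rho),\qquad L_{\rho'}(Y)=L_\rho(f^{-1}[Y]).
\end{equation}

\begin{definition}
A \emph{chain} in $G$ is a finite sequence $\gamma=(K_1,\dots,K_m)$ of pairwise disjoint bounded sets, called \emph{links}, such that each $K_i\cup K_{i+1}$ is connected. Each link is either an element of $\cC(G)$ or a smooth curve in $G$, which need not have endpoints. We also write $\gamma$ for the union of the links.
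\end{definition}

\begin{lemma}\label{lem:lift}
If $G'$ is a circle domain and $S\subset\C$ is a circle, then $f^{-1}[S]$ is a chain in $G$.
\end{lemma}

\begin{proof}
A circle meets a closed disk in a connected set. Hence the components of $S\cap G'$ and the non-empty sets $S\cap\Delta$, $\Delta\in\cC(G')$, divide $S$ into finitely many consecutive pieces $S_1,\dots,S_m$. Take $K_i=f^{-1}[S_i]$. Then $K_i\cup K_{i+1}=f^{-1}[S_i\cup S_{i+1}]$ is connected.
\end{proof}

\section{Proof of the main results, Theorems \ref{thm:main} and \ref{thm:unc}}\label{sec:main}

We need three statements. The first is the main estimate. Write $\A(a,r)=\{z:r<|z-a|<5r\}$.

\begin{theorem}\label{thm:estimate}
Let $G\ni\infty$ be a finitely connected domain without point-components that satisfies \textup{(i$'$)} and \textup{(ii)}. There is $M=M(\varepsilon,N)$ with the following property. For all $a\in\C$ and $r>0$, some weight $\rho$ carried by $\A(a,r)$ satisfies $E(\rho)\le M$, and $L_\rho(\gamma)\ge1$ for every chain $\gamma$ that meets both $\cD(a,2r)$ and $\C\setminus\D(a,4r)$.
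\end{theorem}

\begin{proposition}\label{prop:circle}
Let $\rho$ be a weight on a finitely connected circle domain containing $\infty$. If $0<s<t$ and $L_\rho(\bS(w,u))\ge1$ for all $s<u<t$, then $t-s\le2t\,E(\rho)^{1/2}$.
\end{proposition}

\begin{proposition}\label{prop:tripod}
Condition \textup{(i)} implies Condition \textup{(i$'$)} with $\varepsilon=1/(16H^3)$.
\end{proposition}

By Proposition \ref{prop:tripod} it is enough to prove Theorem \ref{thm:unc}. Let $\Omega$ satisfy (i$'$) and (ii). After scaling, $\hatc\setminus\Omega\subset\D(0,1)$.

\subsection{The limit map}
By (ii), only finitely many components have $d_p\ge1/n$. The complement of their union is a domain $\Omega_n\supset\Omega$ to which Theorem \ref{thm:estimate} applies, with $M$ independent of $n$. Koebe's theorem \cite{Koe20} gives a conformal map $f_n$ of $\Omega_n$ onto a circle domain $D_n$, which we normalize by $f_n(z)=z+O(1/z)$ at infinity.

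A univalent function on $\{|z|>R\}$ with this normalization omits only values in $\cD(0,2R)$; see \cite[Chapter 1]{Pom75}. Therefore
\begin{equation}\label{eq:sigma}
f_n[\D(0,R)]\subset\cD(0,2R)\qquad\text{for }R\ge1.
\end{equation}
By the theorems of Montel and Hurwitz, a subsequence of $(f_n)$ converges locally uniformly on $\Omega$ to a conformal map $f\colon\Omega\to D$ with the same normalization. From now on $n$ runs through this subsequence. By Rouch\'e's theorem, each point of $D$ has a neighborhood that lies in $f_n(\Omega)$ for all large $n$. Thus
\begin{equation}\label{eq:kernel}
\text{Hausdorff limits of compact sets disjoint from $f_n(\Omega)$ are disjoint from $D$.}
\end{equation}

Fix $p\in\cC(\Omega)$. For large $n$, the set $Q_n=f_n[p]\subset\cD(0,2)$ is a closed disk or a point, and it is disjoint from $f_n(\Omega)$. Passing to a further subsequence, which does not change $f$, we may assume that $Q_n$ converges to a closed disk or a point $Q$. If $p$ is a point, then so are $Q_n$ and $Q$. Hence Theorem \ref{thm:unc} follows from two claims:
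\begin{gather}
\hat f(p)=Q,\label{eq:A}\\
d_p>0\quad\Longrightarrow\quad\diam(Q)>0.\label{eq:B}
\end{gather}

\subsection{Proof of \eqref{eq:A}}
Fix $a\in p$. Choose radii $r_1>r_2>\cdots$ so that the annuli $\A(a,r_j)$ are pairwise disjoint, lie in $\D(0,1)$, and no component other than $p$ meets two of them. This can be done inductively. Indeed, only finitely many components meet both $\A(a,r_j)$ and $\D(a,r_j/2)$, and those other than $p$ have positive distance from $a$.

Fix $k$ and a large $n$. Let $\rho_j$ be the weight on $\Omega_n$ that Theorem \ref{thm:estimate} gives for $\A(a,r_j)$. Put $\rho=(\rho_1+\dots+\rho_k)/k$, and reset $\rho(p)$ to zero if $p\in\cC(\Omega_n)$. Then $E(\rho)\le M/k$. Moreover, $L_\rho(\gamma)\ge1$ for every chain $\gamma$ that avoids $p$, meets $\D(a,r_k)$, and is not contained in $\D(0,1)$.

Let $z\in\Omega\cap\D(a,r_k)$, and let $c$ be the center of $Q_n$. Choose $w$ with $|w-c|=2$ so that $c$ lies on the segment $[w,f_n(z)]$. Put
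\[
s=2+\tfrac12\diam(Q_n),\qquad t=|f_n(z)-w|.
\]
Then $t-s=\dist(f_n(z),Q_n)$, and $t\le6$ by \eqref{eq:sigma}. For $s<u<t$, the circle $S=\bS(w,u)$ separates $Q_n$ from $f_n(z)$. So it avoids $Q_n$ and meets the connected set $f_n[\D(a,r_k)]$. Since $u>2$, it is not contained in $f_n[\D(0,1)]$. Thus the chain $f_n^{-1}[S]$ has $\rho$-length at least $1$. By \eqref{eq:invariance} and Proposition \ref{prop:circle},
\[
\dist(f_n(z),Q_n)\le12\sqrt{M/k}.
\]
Letting $n\to\infty$, we see that $\dist(f(z),Q)\to0$ as $z\to a$ in $\Omega$. This holds for every $a\in p$.

Each point of $\partial\hat f(p)$ is the limit of a sequence $f(z_i)$, and since $\hat f$ is a homeomorphism, a subsequence of $(z_i)$ converges to a point of $p$. Hence $\partial\hat f(p)\subset Q$. The set $\hatc\setminus Q$ is connected and contains $\infty\notin\hat f(p)$, so $\hat f(p)\subset Q$. By \eqref{eq:kernel}, $Q$ is a connected subset of $\hatc\setminus D$, and therefore $Q=\hat f(p)$.

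\subsection{Proof of \eqref{eq:B}}
Suppose that $d_p>0$ but $Q=\{w\}$. Put $r=d_p/10$, and choose $a\in\partial p$ and $b\in\Omega\cap\D(a,2r)$. Note that $p$ is not contained in $\D(a,4r)$, and that $f(b)\ne w$.

For each $t>0$ there is $0<t'<t/2$ such that, for all large $n$, no element of $\cC(D_n)$ meets both $\D(w,t')$ and $\bS(w,t/2)$. Otherwise a sequence of such elements would converge to a non-degenerate disk containing $w$. By \eqref{eq:kernel} this disk would be disjoint from $D$, whereas $\{w\}$ is a component of $\hatc\setminus D$ by \eqref{eq:A}.

Start with $0<t_1<|f(b)-w|$, and put $t_{j+1}=t_j'$ and $R_j=\{\zeta:t_j/2<|\zeta-w|<t_j\}$. Fix $k>16M$. For large $n$, no element of $\cC(D_n)$ meets two of the disjoint rings $R_1,\dots,R_k$, and every circle $\bS(w,u)$ in these rings separates $Q_n$ from both $f_n(b)$ and $\infty$. Such a circle meets both of the connected sets
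\[
f_n[\D(a,2r)]\qquad\text{and}\qquad f_n[\hatc\setminus\D(a,4r)].
\]
Take the weight on $\Omega_n$ that Theorem \ref{thm:estimate} gives for $\A(a,r)$, and transfer it to $D_n$. By Lemma \ref{lem:lift} and \eqref{eq:invariance}, each of these circles has length at least $1$. By Proposition \ref{prop:circle}, the restriction of the weight to each $R_j$ has energy at least $1/16$. Summing over $j$ gives $k/16\le M$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

Let $G$ be as in the theorem. We may assume that $\varepsilon\le1/2$, and we fix
\[
\kappa=\varepsilon/6,\qquad\lambda=\kappa^2/36,\qquad\delta=\lambda/5.
\]
The letter $C$ denotes absolute constants. For $p\in\cC(G)$, the triangle in (i$'$) has perimeter at most $3d_p$, so its inradius is at least $2\varepsilon d_p/3$. Its incenter $a_p$ therefore satisfies
\begin{equation}\label{eq:hull}
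\cD(a_p,4\kappa d_p)\subset\conv(p),
\end{equation}
where $\conv$ denotes the convex hull. Recall that $p\subset\cD(z,d_p)$ for every $z\in\conv(p)$. We attach to $p$ a small disk and a large disk,
\[
B_p=\D(a_p,2\delta d_p),\qquad U_p=\D(a_p,2d_p).
\]

Points $z_0,\dots,z_m$ are \emph{vertices} of a chain $\gamma=(K_1,\dots,K_m)$ if $z_{i-1},z_i\in\overline{K_i}$ for all $i$. The closures of consecutive links intersect, so vertices exist, and $z_0\in K_1$ and $z_m\in K_m$ can be prescribed. We write $\gamma[i,j]$ for the subchain $(K_{i+1},\dots,K_j)$ with vertices $z_i,\dots,z_j$. It has no links if $i=j$.

\subsection{Detours around a non-collinear component}

A chain of small links cannot cross $p$, so it has to bend in order to pass through $B_p$.

\begin{lemma}\label{lem:detour}
Let $p\in\cC(G)$, and let $\gamma$ be a chain with vertices $z_0,\dots,z_m$ whose links have diameter less than $\delta d_p$. If $z_0,z_m\notin U_p$ and some vertex lies in $\overline{B_p}$, then there are $i<j<k$ with
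\[
|z_i-z_k|\le|z_i-z_j|+|z_j-z_k|-6\lambda d_p.
\]
\end{lemma}

\begin{proof}
Scale so that $d_p=1$. Let $z_l\in\overline{B_p}$, and let $i<l<k$ be the indices nearest to $l$ with $z_i,z_k\notin U_p$. Then $z_i,\dots,z_k\in\D(a_p,3)$. The set $X=K_{i+1}\cup\dots\cup K_k$ is connected. It is disjoint from $p$, because $p$ is too large to be a link.

We claim that some $z_j$, $i<j<k$, has distance more than $\kappa$ from the segment $I=[z_i,z_k]$. Suppose not. Then $X$ lies in the open $2\kappa$-neighborhood of $I$, and some $o\in I$ satisfies $|o-a_p|\le\kappa+2\delta\le2\kappa$. Choose coordinates so that $o=0$ and $I\subset\mathbb R$. By \eqref{eq:hull} we have $\cD(0,2\kappa)\subset\conv(p)$. So the continuum $p$ lies in $\cD(0,1)$ and meets both half-planes $\{\im z\ge2\kappa\}$ and $\{\im z\le-2\kappa\}$. On the other hand, $X$ lies in the strip $\{|\im z|<2\kappa\}$, and its closure contains $z_i$ and $z_k$. These are real numbers of opposite sign and of modulus at least $2-2\kappa>3/2$.

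Thus $X$ crosses the rectangle $[-\frac32,\frac32]\times[-2\kappa,2\kappa]$ horizontally and $p$ crosses it vertically, which is impossible for disjoint sets. (To reduce this to the familiar statement for paths, replace $X$ by a path in the open strip minus $p$, and then $p$ by a path close to $p$.) The claim follows.

Let $y$ be the point of $I$ nearest to $z_j$. For $x\in\{z_i,z_k\}$, convexity of $I$ gives $|x-z_j|^2\ge|x-y|^2+\kappa^2$. Both distances are at most $6$, so
\[
|x-z_j|-|x-y|\ge\kappa^2/12=3\lambda.
\]
Add the two inequalities and use $|z_i-y|+|y-z_k|=|z_i-z_k|$.
\end{proof}

\subsection{Visible and hidden components}\label{sec:group}

By a translation and a dilation, we may assume that $a=0$ and $r=1$. Let $A=\{2\le|z|\le4\}$. The components that meet $A$ form two sets: $P_L$ contains those with $d_p\ge1$, and $P_S$ those with $d_p<1$. By (ii), $P_L$ has at most $CN$ elements. The elements of $P_S$ lie in $\A(0,1)$.

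We label the finitely many elements of $P_S$ by repeating the following step. Choose an unlabeled $q\in P_S$ of largest diameter and call it a \emph{leader}. An unlabeled $p\in P_S$ is then labeled
\begin{itemize}
\item \emph{visible}, if $d_p\ge\delta d_q$ and $U_p\cap U_q\ne\emptyset$;
\item \emph{hidden by $q$}, if $d_p<\delta d_q$ and $p\subset B_q$.
\end{itemize}
The leader itself becomes visible, so the process ends with all of $P_S$ labeled. A later leader was left unlabeled by each earlier one. Hence, for distinct leaders $q$ and $q'$,
\begin{equation}\label{eq:sep}
d_{q'}\le d_q\ \text{ and }\ U_{q'}\cap U_q\ne\emptyset\quad\Longrightarrow\quad d_{q'}<\delta d_q\ \text{ and }\ q'\not\subset B_q.
\end{equation}

\begin{lemma}\label{lem:energy}
The sum of $d_p^2$ over the visible components is at most $CN\delta^{-4}$.
\end{lemma}

\begin{proof}
The disks $\D(a_q,\delta d_q)$ of the leaders are pairwise disjoint. Indeed, suppose that $z$ lies in the disks of $q\ne q'$, where $d_{q'}\le d_q$. Then $d_{q'}<\delta d_q$ by \eqref{eq:sep}, and $z\in\conv(q')$ by \eqref{eq:hull}. So $q'\subset\cD(z,d_{q'})\subset B_q$, contrary to \eqref{eq:sep}. These disks lie in $\D(0,5)$, and comparing areas gives $\sum_q d_q^2\le25\delta^{-2}$.

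The components that become visible at the step of $q$ lie in $\D(a_q,5d_q)$ and satisfy $\delta d_q\le d_p\le d_q$. We cover this disk by $C\delta^{-2}$ disks of radius $\delta d_q$. By (ii), there are at most $CN\delta^{-2}$ such components.
\end{proof}

\subsection{The chain inequality and the modulus bound}

Let $\gamma$ be a chain whose links are curves or elements of $P_S$. We count all curves as visible, and put
\[
\ell(\gamma)=\sum_{K_i\text{ visible}}\diam(K_i).
\]
A leader is \emph{active} for $\gamma$ if it hides some link of $\gamma$. For $z\in\C$ let
\[
e_\gamma(z)=\max\{d_q:\ q\text{ is active for }\gamma\text{ and }z\in U_q\},
\]
with $\max\emptyset=0$. Passing to a subchain does not increase $e_\gamma$.

\begin{proposition}\label{prop:chain}
Every such chain $\gamma$, with vertices $z_0,\dots,z_m$, satisfies
\begin{equation}\label{eq:chain}
|z_0-z_m|\le11\,\ell(\gamma)+\lambda e_\gamma(z_0)+\lambda e_\gamma(z_m).
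\end{equation}
\end{proposition}

Before proving this, we use it to finish the proof of Theorem \ref{thm:estimate}. Define
\[
\rho=11\ \text{ on }G\cap\A(0,1),\qquad\rho(p)=11d_p\ \text{ for visible }p,\qquad\rho(p)=1\ \text{ for }p\in P_L,
\]
and let $\rho=0$ elsewhere. This weight is carried by $\A(0,1)$, and $E(\rho)\le CN\delta^{-4}$ by Lemma \ref{lem:energy}.

Let $\gamma$ meet both $\cD(0,2)$ and $\C\setminus\D(0,4)$. We may replace $\gamma$ by a subchain with the fewest links that still does so. After reversing it if necessary, we can choose vertices with $|z_0|\le2$ and $|z_m|\ge4$. Every link meets $A$, by minimality and the connectedness of the sets $K_i$ and $K_i\cup K_{i+1}$.

Suppose that some link has diameter at least $1$. Either it belongs to $P_L$, or it is a curve that has length at least $1/2$ inside $\A(0,1)$. In both cases $L_\rho(\gamma)\ge1$. If there is no such link, then all links lie in $\A(0,1)$, and those that are components belong to $P_S$. Since $e_\gamma<1$, Proposition \ref{prop:chain} gives
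\[
L_\rho(\gamma)\ge11\,\ell(\gamma)\ge2-2\lambda\ge1.
\]
This proves Theorem \ref{thm:estimate}. \qed

\subsection{Proof of Proposition \ref{prop:chain}}

We use induction on $m$. If no leader is active, in particular if $m=0$, then all links are visible and \eqref{eq:chain} follows from the triangle inequality. Otherwise let $q$ be an active leader of largest diameter, and write $d=d_q$. Then $e_\gamma\le d$ everywhere, and every hidden link has diameter less than $\delta d$. Put
\[
F=11\,\ell(\gamma)+\lambda e_\gamma(z_0)+\lambda e_\gamma(z_m).
\]

\smallskip
\noindent\emph{Case 1: some link $K_j$ has $\diam(K_j)\ge\delta d$.}
This link is visible. Remove it, and apply the induction hypothesis to $\gamma[0,j-1]$ and $\gamma[j,m]$. Each of the two new endpoints contributes at most $\lambda d$, so
\[
|z_0-z_m|\le\bigl(F-11\diam(K_j)+2\lambda d\bigr)+|z_{j-1}-z_j|.
\]
This is at most $F$, since $2\lambda d=10\delta d\le10\diam(K_j)$ and $|z_{j-1}-z_j|\le\diam(K_j)$.

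\smallskip
\noindent\emph{Case 2: $z_0$ or $z_m$ lies in $U_q$.}
By symmetry we may assume that $z_0\in U_q$, so that $e_\gamma(z_0)=d$. Let $K_j$ and $K_k$ be the first and the last link hidden by $q$. Then $z_{j-1},z_k\in\overline{B_q}$, so $|z_{j-1}-z_k|\le4\delta d$. Apply the induction hypothesis to $\gamma[0,j-1]$ and $\gamma[k,m]$. The leader $q$ is active for neither of them, and the three endpoints $z_0,z_{j-1},z_k$ lie in $U_q$. By \eqref{eq:sep}, each of these endpoints contributes at most $\lambda\delta d$. Hence
\[
|z_0-z_m|\le11\,\ell(\gamma)+3\lambda\delta d+4\delta d+\lambda e_\gamma(z_m).
\]
This is at most $F$, since $3\lambda\delta d+4\delta d\le5\delta d=\lambda e_\gamma(z_0)$.

\smallskip
\noindent\emph{Case 3: all links have diameter less than $\delta d$, and $z_0,z_m\notin U_q$.}
Since $q$ is active, some vertex lies in $\overline{B_q}$. Lemma \ref{lem:detour} gives $i<j<k$ with
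\[
|z_0-z_m|\le|z_0-z_i|+|z_i-z_j|+|z_j-z_k|+|z_k-z_m|-6\lambda d.
\]
Each of $\gamma[0,i]$, $\gamma[i,j]$, $\gamma[j,k]$ and $\gamma[k,m]$ has fewer than $m$ links. Apply the induction hypothesis to all four. The six new endpoints contribute at most $6\lambda d$ in total, so $|z_0-z_m|\le F$. \qed

\section{The estimate on circle domains, Proposition \ref{prop:circle}}\label{sec:circle}

Call the domain $D$, and put $W=\D(w,t)$. For $\Delta\in\cC(D)$, let $h_\Delta$ be the length of the interval of radii $u\in(0,t)$ for which $\bS(w,u)$ meets $\Delta$. A ray from $w$ through the center of $\Delta$ meets $\Delta\cap W$ in a segment of length $h_\Delta$. This segment lies on a diameter of $\Delta$ and on a diameter of $W$, so the open disk that has it as a diameter lies in $\Delta\cap W$. Thus $h_\Delta^2\le\frac4\pi\Area(\Delta\cap W)$.

Integrating the hypothesis over $s<u<t$ and using the Cauchy--Schwarz inequality, we get
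\begin{align*}
t-s&\le\int_{D\cap W}\rho\,dA+\sum_\Delta\rho(\Delta)h_\Delta
\le E(\rho)^{1/2}\Bigl(\Area(D\cap W)+\sum_\Delta h_\Delta^2\Bigr)^{1/2}\\
&\le E(\rho)^{1/2}\Bigl(\frac4\pi\Area(W)\Bigr)^{1/2}=2t\,E(\rho)^{1/2}.
\end{align*}
This is the required bound. \qed

\section{Non-collinearity of quasitripods, Proposition \ref{prop:tripod}}\label{sec:tripod}

Let $T=\phi(T_0)\subset p$ be the quasitripod in (i), and put $\sigma=d_p/(2H^2)$. Choose $x_1,x_2\in p$ with $|x_1-x_2|=d_p$. Let $x_3\in p$ be farthest from the line through $x_1$ and $x_2$, at distance $h$. The triangle $x_1x_2x_3$ has area $d_ph/2$, so it suffices to prove that $h\ge\sigma/(4H)$. We may assume that $h<\sigma/4$.

Choose coordinates so that this line is horizontal and $\phi(0)=0$. Then the imaginary parts of any two points of $p$ differ by at most $2h$. By \eqref{eq:wqs}, $|\phi(z)|\le H|\phi(e_j)|$ for all $z\in T_0$ and all $j$. Therefore
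\[
|\phi(e_j)|\ge\frac{\diam(T)}{2H}\ge\sigma,\qquad\text{and so}\qquad|\re\phi(e_j)|\ge\sigma-2h>\frac\sigma2.
\]
Two of the three numbers $\re\phi(e_j)$ have the same sign. By continuity, there are points $z$ and $z'$ on different legs of $T_0$ with $\re\phi(z)=\re\phi(z')=\pm\sigma/2$. The legs meet at obtuse angles, so $|0-z|\le|z'-z|$. Now \eqref{eq:wqs} gives
\[
\sigma/2\le|\phi(z)|\le H|\phi(z')-\phi(z)|\le2Hh.
\]
This proves Proposition \ref{prop:tripod}, and with it Theorem \ref{thm:main}. \qed

\end{document}
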